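\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp nonexistence for planar critical problems]
{Sharp nonexistence for planar quasilinear problems with critical nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents for which the Br\'ezis--Nirenberg problem
$$
\left\{
\begin{array}{rcll}
-\Delta_p u & = & \lambda|u|^{q-2}u+|u|^{p^{\ast}-2}u & \mbox{ in }\Omega,\\
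u & = & 0 & \mbox{ on }\partial\Omega,
\end{array}
\right.
$$
has nontrivial solutions for small $\lambda>0$, when $\Omega\subset\R^2$ is smooth, bounded and simply connected, $1<p<2$ and $p\le q<p^\ast=\frac{2p}{2-p}$. The classical sufficient conditions turn out to be necessary. If they fail, there is no nontrivial solution, whatever its sign or energy, below a threshold which depends on $\Omega$ only through the inradius. In particular, for $q=p>\sqrt2$ there is none when $\lambda\le c_p\lambda_1(\Omega)$. For the same exponents and arbitrary $\lambda$, the set of all solutions is bounded in $L^q(\Omega)$. The proofs turn the stress tensor of a solution into a quasiregular map.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the problem
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
-\Delta_p u & = & \lambda|u|^{q-2}u+|u|^{p^{\ast}-2}u & \mbox{ in }\Omega,\\
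u & = & 0 & \mbox{ on }\partial\Omega,
\end{array}
\right.
\end{equation}
on a smooth bounded domain $\Omega\subset\R^N$, with $\lambda>0$, $1<p<N$ and $p\le q<p^\ast=\frac{Np}{N-p}$. We write $p'=\frac p{p-1}$, and $\lambda_1=\lambda_1(\Omega)$ stands for the first Dirichlet eigenvalue of $-\Delta_p$.

The method of Br\'ezis and Nirenberg \cite{BN} solves \eqref{P} for small $\lambda$ in two situations. If $q=p$ and $N\ge p^2$, there is a nontrivial solution for every $\lambda\in(0,\lambda_1)$, see \cite{E,GA1,GV}. If $q>\max\{p,p^\ast-p'\}$, there is one for every $\lambda>0$, see \cite[Theorem 3.3]{GA2}. For the other exponents the method needs $\lambda$ to stay away from zero. The same alternative appears in the work of da Silva, Fiscella and Viloria \cite[Theorem 1.4]{SFV} on the operator $-\Delta_p+(-\Delta_p)^s$, which is our starting point. All these conditions come from estimates on test functions, so it is natural to ask whether they are also necessary.

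For solutions of a restricted type there are genuine obstructions. When $p=q=2$ and $\Omega$ is a ball of $\R^3$, there is no positive solution for $\lambda\le\lambda_1/4$, by \cite{BN}. We refer to \cite{DL} for positive solutions in star-shaped domains, and to \cite{AE,E} for the quasilinear case $N<p^2$. Whether the obstruction in the ball of $\R^3$ persists for solutions of any sign is the first question in the list of Br\'ezis \cite[Open Problem 1.1]{B}. It does not: Sun, Wei and Yang \cite{SWY} obtained infinitely many sign-changing solutions for every $\lambda>0$. To our knowledge, no instance of \eqref{P} with $\lambda>0$ was known to have only the trivial solution. For $p\ne2$ even the case $\lambda=0$ is delicate, and Mercuri \cite{Me} has only recently settled it for star-shaped planar domains.

We show that in the plane the obstruction applies to all solutions. For $N=2$, the exponents left out by the existence results above are
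\begin{equation}\label{H}
\sqrt2<p<2,\qquad p\le q\le p^\ast-p'.
\end{equation}
Let $R_\Omega$ be the inradius of $\Omega$, that is the largest radius of a disc contained in $\Omega$, and let
$$
\beta:=2-q\,\frac{2-p}{p}.
$$

\begin{theorem}\label{T1}
Let $p$, $q$ satisfy \eqref{H}.

Then, there exists $c=c(p,q)>0$ with the following property. If $\Omega\subset\R^2$ is any smooth, bounded, simply connected domain and
$$
0<\lambda\le c\,R_\Omega^{-\beta},
$$
the only weak solution of \eqref{P} is $u\equiv0$.

In particular, when $q=p$ there exists $c_p>0$, depending only on $p$, such that \eqref{P} has no nontrivial solution for $0<\lambda\le c_p\lambda_1(\Omega)$.
\end{theorem}

Theorem \ref{T1} assumes nothing on the sign, the symmetry or the energy of the solutions, and $\Omega$ need not be star-shaped. Thus, for small $\lambda$, the planar quasilinear version of the question of Br\'ezis has the opposite answer to the one found in \cite{SWY}. The topological hypothesis cannot be dropped, since on an annulus the radial Sobolev embedding is compact and radial solutions exist for all small $\lambda$. The power of $R_\Omega$ is forced by scaling. We do not identify the best constant $c$.

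As a consequence, solvability for small $\lambda$ is completely characterized.

\begin{theorem}\label{T2}
Let $\Omega\subset\R^2$ be smooth, bounded and simply connected, let $1<p<2$ and let $q\in[p,p^\ast)$.

Then, the following statements are equivalent:
\begin{itemize}
\item[$(i)$] problem \eqref{P} has nontrivial solutions along a sequence $\lambda_n\to0^+$;
\item[$(ii)$] problem \eqref{P} has a nontrivial solution for every sufficiently small $\lambda>0$;
\item[$(iii)$] either $q>p^\ast-p'$, or $q=p=\sqrt2$.
\end{itemize}
\end{theorem}

The same method gives information when $\lambda$ is not small.

\begin{theorem}\label{T3}
Let $p$, $q$ satisfy \eqref{H}, let $\Omega\subset\R^2$ be smooth, bounded and simply connected, and let $\Lambda>0$.

Then, there exists $C=C(p,q,\Omega,\Lambda)$ such that every weak solution of \eqref{P} with $\lambda\in(0,\Lambda]$ satisfies
$$
\int_\Omega|u|^q\,dx+\int_{\partial\Omega}|\nabla u|^p\,d\mathcal H^1\le C.
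$$
\end{theorem}

These results concern the local operator. Our argument is pointwise, and it does not cover the mixed operator of \cite{SFV}.

Since the energy is not bounded a priori, a decomposition into finitely many bubbles is not available, and we argue differently. The stress tensor of a solution is divergence free, so in a simply connected planar domain it has a potential $\Theta:\Omega\to\R^2$. We add to $\Theta$ a multiple of $|\nabla u|^{p-2}\nabla u$, chosen so that the sum would be constant near the center if $u$ were a concentrated radial solution. Condition \eqref{H} is what makes this correction possible down to arbitrarily small scales. After a reflection, the resulting map is quasiregular up to an error of lower order, which can be removed when $R_\Omega$ is small. The Dirichlet condition then prescribes the tangent direction of the image of $\partial\Omega$, and only constant maps are compatible with it.

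Several ingredients have earlier sources. Comparing a solution with the model solution which has the same first order jet is the idea behind the Hopf differential; see \cite{Mi} for its use in overdetermined problems. Our matrix $M$ in Section \ref{sec4} is a variant of the trace-free tensor of Serrin and Zou \cite{SZ}. Lemma \ref{rigid} is a form of uniqueness for Riemann--Hilbert problems of negative index \cite{V}, and Lemma \ref{thin} follows the localization scheme of Vitushkin \cite[Chapter VIII]{Ga}. The removal of a zero order term through an equation of Riccati type is borrowed from \cite{Me}, where it is applied locally to the complex gradient, following \cite{Al}.

Section \ref{sec2} fixes the notation and introduces the stress potential. In Section \ref{sec3} we study radial solutions and build the corrector. In Section \ref{sec4} we derive a first order system from \eqref{P}. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec5}, and Theorem \ref{T3} in Section \ref{sec6}.

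\section{Variational setting}\label{sec2}

In the rest of the paper $\Omega\subset\R^2\simeq\CC$ is smooth, bounded and simply connected. Except in the proof of Theorem \ref{T2}, we assume \eqref{H}. We put
$$
a=\frac{2-p}{p},\qquad b=\frac{2-p}{p-1},
$$
so that $\beta=2-aq$, and we use freely the identities
$$
ap^\ast=2,\qquad b=ap'=p'-2=p(b-a),\qquad (a+1)(p-1)=1-a,\qquad (b+1)(p-1)=1.
$$
Condition \eqref{H} amounts to
\begin{equation}\label{H2}
b\le\beta\le p\quad\mbox{and}\quad b<p.
\end{equation}
Constants $C$ depend only on $p$ and $q$ unless we say otherwise, and $A\approx B$ means $B/C\le A\le CB$. Let
$$
f(u)=\lambda|u|^{q-2}u+|u|^{p^\ast-2}u,\qquad F(u)=\frac\lambda q|u|^q+\frac1{p^\ast}|u|^{p^\ast}.
$$
A weak solution of \eqref{P} is a critical point in $W^{1,p}_0(\Omega)$ of $\int_\Omega\big(\frac1p|\nabla u|^p-F(u)\big)dx$. If $u$ is one and $L>0$, then
\begin{equation}\label{scaling}
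L^au(L\,\cdot)\ \mbox{ solves \eqref{P} in $L^{-1}\Omega$, with parameter $\lambda L^\beta$.}
\end{equation}

Weak solutions are bounded and belong to $C^{1,\alpha}(\overline\Omega)$, see \cite{GV,L}. By \cite[Theorem 2.4]{CM}, on a smooth bounded domain the solution of $-\Delta_pu=g\in L^2(\Omega)$ with zero boundary values satisfies
$$
X:=|\nabla u|^{p-2}\nabla u\in W^{1,2}(\Omega;\R^2).
$$
Since $p'>2$, also $\nabla u=|X|^{p'-2}X$ is in $W^{1,2}$. These facts will be used only qualitatively. Where $X\ne0$, we let $\mathbf n=X/|X|$ and we let $\mathbf t$ be its rotation by $\pi/2$. We write $(DX)_{ij}=\partial_jX_i$ and, for a matrix $M$, we write $M_{\mathbf{nt}}=\mathbf n\cdot M\mathbf t$, and so on.

\begin{lemma}\label{stress}
Let $u$ be a weak solution of \eqref{P}. Then:
\begin{itemize}
\item[$(i)$] a.e.\ in $\{X\neq0\}$ we have $\tr DX=-f(u)$ and $(DX)_{\mathbf{nt}}=(p-1)(DX)_{\mathbf{tn}}$;
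\item[$(ii)$] $u=0$ a.e.\ in $\{X=0\}$;
\item[$(iii)$] there exists $\Theta\in C^1(\overline\Omega;\R^2)$ such that
$$
D\Theta=\Big(\frac{|\nabla u|^p}{p'}+F(u)\Big)I-X\otimes\nabla u;
$$
\item[$(iv)$] if $\nu_\Omega$ is the outer unit normal,
$$
\frac{\lambda\beta}{q}\int_\Omega|u|^q\,dx=\frac1{p'}\int_{\partial\Omega}|\nabla u|^p\,x\cdot\nu_\Omega\,d\mathcal H^1.
$$
\end{itemize}
\end{lemma}

\begin{proof}
The equation reads $\tr DX=-f(u)$ a.e.\ in $\Omega$. The second identity in $(i)$ expresses the symmetry of $D^2u=|X|^{p'-2}\big(I+(p'-2)\mathbf n\otimes\mathbf n\big)DX$. Since $DX=0$ a.e.\ in $\{X=0\}$, there $f(u)=0$ a.e., which gives $(ii)$.

The symmetric matrix field
$$
S=X\otimes\nabla u-\Big(\frac{|\nabla u|^p}{p}-F(u)\Big)I
$$
is in $W^{1,2}(\Omega)\cap C(\overline\Omega)$, and $\dv S=(\dv X+f(u))\nabla u=0$. Hence the rows of $(\tr S)I-S$ are curl free. This is the matrix in $(iii)$, and $\Omega$ is simply connected, so $\Theta$ exists.

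Finally, we integrate $\dv(Sx)=\tr S=2F(u)-a|\nabla u|^p$ over $\Omega$ and use $\int_\Omega|\nabla u|^p=\int_\Omega uf(u)$. This gives the Pohozaev identity $(iv)$.
\end{proof}

\section{Radial solutions and the corrector}\label{sec3}

After rescaling, positive radial solutions are described by the system
\begin{equation}\label{ode}
V'=-Y^{p'-1},\qquad(\rho Y)'=\rho\big(V^{p^\ast-1}+\mu V^{q-1}\big),\qquad V(0)=1,\quad Y(0)=0,
\end{equation}
in the variable $\rho\ge0$. For $\mu=0$ its solution is the Aubin--Talenti profile
$$
V_0=G^{-a},\qquad Y_0=\frac\rho2\,G^{a-1},\qquad\mbox{where }G(\rho)=1+\frac2b\Big(\frac\rho2\Big)^{p'}.
$$
The next lemma says how long the solution stays close to this profile. It is the step which fails without the conditions $b\le\beta$ and $b<p$.

\begin{lemma}\label{radial}
There exists $\eta>0$ such that, in the region $\rho>0$, $|\mu|(1+\rho)^\beta<\eta$, system \eqref{ode} has a solution
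$$
V_\mu=V_0\,e^{v_1},\qquad Y_\mu=Y_0\,e^{v_2},
$$
where $v_1$, $v_2$ are $C^1$ functions of $(\mu,\rho)$ satisfying
\begin{equation}\label{vest}
|\partial_\mu v_i|\le C(1+\rho)^\beta,\qquad |v_i|+\rho|\partial_\rho v_i|\le C|\mu|(1+\rho)^\beta.
\end{equation}
\end{lemma}

\begin{proof}
In terms of $v_1$ and $v_2$, the system becomes
\begin{equation}\label{vsys}
\begin{aligned}
\rho v_1'&=-A\big(e^{(p'-1)v_2-v_1}-1\big),\\
\rho v_2'&=B\big(e^{(p^\ast-1)v_1-v_2}-1\big)+\mu D\,e^{(q-1)v_1-v_2},
\end{aligned}
\end{equation}
with
$$
A=b\Big(1-\frac1G\Big),\qquad B=\frac2G,\qquad D=2G^{\beta-1}\approx(1+\rho)^\gamma,\qquad\gamma:=p'(\beta-1).
$$
By \eqref{H2} we have $\gamma\le\beta$, with equality only if $\beta=p$. Hence either $\beta>b$, or $\gamma<\beta=b$. In both cases
\begin{equation}\label{integral}
1+\int_1^\rho t^{\gamma-b-1}\,dt\le C\rho^{\beta-b}\qquad\mbox{for }\rho\ge1.
\end{equation}
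By \eqref{vsys}, the bound on $\rho\,\partial_\rho v_i$ follows from the one on $v_i$. It remains to estimate $v_i$ and $\partial_\mu v_i$.

\vspace{0.2cm}
$\bullet$\, {\em Case 1. Let $\rho\le1$.} With $Y=\rho Z$, problem \eqref{ode} is the fixed point equation
$$
V(\rho)=1-\int_0^\rho(tZ(t))^{p'-1}dt,\qquad Z(\rho)=\int_0^1t\,\big(V^{p^\ast-1}+\mu V^{q-1}\big)(t\rho)\,dt,
$$
which is smooth in $(V,\mu)\in C([0,1])\times\R$ near $(V_0,0)$. Its linearization in $V$ is $I-\mathcal V$, where $|\mathcal V\phi(\rho)|\le C\int_0^\rho\max_{[0,t]}|\phi|\,dt$, so it is invertible. By the implicit function theorem, $V$ and $Z$ are positive and depend smoothly on small $\mu$, as elements of $C([0,1])$. This gives the estimates.

\vspace{0.2cm}
$\bullet$\, {\em Case 2. Let $\rho\ge1$.} Fix $\rho_1>1$ and let $|\mu|\rho_1^\beta<\eta\le1$. Suppose that, for every parameter between $0$ and $\mu$, the solution exists up to $\rho_1$ and
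\begin{equation}\label{boot}
|v_1|+|v_2|\le(\rho/\rho_1)^\beta\qquad\mbox{on }[1,\rho_1].
\end{equation}
Let $P_i=\partial_\mu v_i$ and $P=|P_1|+(p'-1)|P_2|$. We differentiate \eqref{vsys} in $\mu$ and use $0\le A\le b$ and $|\mu|\rho^\gamma\le(\rho/\rho_1)^\beta$. This gives
$$
\rho|P_1'|\le\big(b+C(\rho/\rho_1)^\beta\big)P,\qquad
\rho|P_2'|\le C\big(\rho^{-p'}+(\rho/\rho_1)^\beta\big)P+C\rho^\gamma.
$$
Therefore
$$
\rho\,(\rho^{-b}P)'\le C\big(\rho^{-p'}+(\rho/\rho_1)^\beta\big)\rho^{-b}P+C\rho^{\gamma-b}.
$$
The integral of $\rho^{-p'}+(\rho/\rho_1)^\beta$ against $d\rho/\rho$ over $[1,\rho_1]$ is bounded independently of $\rho_1$, and $P(1)\le C$ by Case 1. Gronwall's lemma and \eqref{integral} yield $P\le C\rho^\beta$. Integrating in $\mu$, we get
$$
|v_1|+|v_2|\le C|\mu|\rho^\beta\le C\eta\,(\rho/\rho_1)^\beta.
$$
If $C\eta\le1/2$, this improves \eqref{boot}. By continuity in $\mu$, starting from $\mu=0$, the solution exists on $[1,\rho_1]$ and satisfies these bounds whenever $|\mu|\rho_1^\beta<\eta$.
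\end{proof}

In the rest of this section $(u,y)$ is a point of the quadrant $(0,\infty)^2$. Later it will be replaced by $(|u(x)|,|X(x)|)$. We set
$$
T(u,y)=\frac{y^{p'}}{p'}+F(u).
$$

\begin{proposition}\label{corrector}
There exists $\lambda_0=\lambda_0(p,q)\in(0,1]$ such that, for every $\lambda\in(0,\lambda_0]$, there are positive functions $\omega$, $m\in C^1((0,\infty)^2)$ with the following properties:
\begin{itemize}
\item[$(i)$] $\omega\approx u$, $\ |\omega_u|\le C$ and $\ y|\omega_y|\le\omega/2$;
\item[$(ii)$] $m\le Cu^p$, $\ |m_u|\le Cu^{p-1}$ and $\ |m_y|\le Cu$;
\item[$(iii)$] if $\DD=y^{p'-1}\partial_u+\big(T/\omega-f(u)\big)\partial_y$, then
$$
\big|T-y^{p'}+\DD(y\omega)\big|+|\DD m|\le C\min\{m,1\}.
$$
\end{itemize}
\end{proposition}

\begin{proof}
We fix a smooth $\theta:(0,\infty)\to[0,1]$, equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$.

\vspace{0.2cm}
$\bullet$\, {\em Step 1. Coordinates in the quadrant.} For $\varepsilon$, $\rho>0$ let
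$$
r=\varepsilon\rho,\qquad\ell=\varepsilon(1+\rho),\qquad\mu=\lambda\varepsilon^\beta\theta(\ell).
$$
Then
\begin{equation}\label{mu}
\big(\mu+\varepsilon|\partial_\varepsilon\mu|+\rho|\partial_\rho\mu|\big)(1+\rho)^\beta\le C\lambda.
\end{equation}
So, for small $\lambda$, Lemma \ref{radial} allows us to define
\begin{equation}\label{coord}
u=\varepsilon^{-a}V_\mu(\rho),\qquad y=\varepsilon^{a-1}Y_\mu(\rho),
\end{equation}
that is
\begin{equation}\label{logcoord}
\log u=-a\log(\varepsilon G)+v_1,\qquad\log y=(a-1)\log(\varepsilon G)+\log(\rho/2)+v_2.
\end{equation}
We write $O_1(\lambda)$ for a function which is bounded by $C\lambda$, together with its first derivatives with respect to $\log\varepsilon$ and $\log\rho$. By \eqref{vest} and \eqref{mu}, the functions $v_1$, $v_2$ and $\mu D$ are $O_1(\lambda)$.

Without $v_1$ and $v_2$, formulas \eqref{logcoord} define a bi-Lipschitz diffeomorphism $(\log\varepsilon,\log\rho)\mapsto(\log u,\log y)$ of $\R^2$. Indeed, it is the shear $(\log\varepsilon,\log\rho)\mapsto(\log\varepsilon+\log G,\log\rho)$, with $0\le\rho G'/G\le p'$, followed by an invertible affine map. By the contraction principle, the full map is also a $C^1$ diffeomorphism of $\R^2$ for small $\lambda$, with uniform bi-Lipschitz constants.

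We may thus regard $\varepsilon$, $\rho$, $r$, $\ell$ as functions of $(u,y)$. The symbol $O_1(\lambda)$ has the same meaning in the variables $(\log u,\log y)$, and
\begin{equation}\label{epsder}
u|\varepsilon_u|+y|\varepsilon_y|\le C\varepsilon.
\end{equation}
From $u\approx\varepsilon^{-a}(1+\rho)^{-b}$ and $y\approx\varepsilon^{a-1}\rho(1+\rho)^{-2}$ we obtain
\begin{equation}\label{sizes}
\varepsilon^b\approx\ell^{pb}u^p,\qquad y\approx\frac\rho{1+\rho}\Big(\frac u\ell\Big)^{p-1},\qquad
\kappa:=\frac{y^{p'}+u^{p^\ast}}{u^p}\approx\ell^{-p}.
\end{equation}

\vspace{0.2cm}
$\bullet$\, {\em Step 2. The function $\omega$.} We define
$$
\omega=\frac{r\,T_\theta}{y},\qquad T_\theta=\frac{y^{p'}}{p'}+\frac{u^{p^\ast}}{p^\ast}+\theta(\ell)\frac{\lambda u^q}{q}.
$$
Substituting \eqref{coord}, we find
$$
T_\theta=\frac{a}{2\varepsilon^2G}\left[\Big(1-\frac1G\Big)e^{p'v_2}+\frac1G\,e^{p^\ast v_1}+\frac{\mu D}{aq}\,e^{qv_1}\right]
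=\frac{a}{2\varepsilon^2G}\big(1+O_1(\lambda)\big).
$$
Hence $\omega=au\,(1+O_1(\lambda))$, which gives $(i)$ for small $\lambda$.

In the open set $\{\ell<1\}$ we have $\mu=\lambda\varepsilon^\beta$ and $T_\theta=T$, so $T/\omega=y/r$. There, for fixed $\varepsilon$, the functions \eqref{coord} solve $u_r=-y^{p'-1}$ and $y_r=f(u)-y/r$. This means that $\DD=-\partial_r$ in the coordinates $(\varepsilon,r)$. Since $y\omega=rT$ and $\DD T=y^{p'}/r$, we conclude that
\begin{equation}\label{exact}
\DD\varepsilon=0\quad\mbox{and}\quad T-y^{p'}+\DD(y\omega)=0\qquad\mbox{in }\{\ell<1\}.
\end{equation}

\vspace{0.2cm}
$\bullet$\, {\em Step 3. In $\{\ell<1\}$, the function $\varepsilon^b$ obeys the bounds in $(ii)$.} The first two bounds follow from \eqref{epsder} and \eqref{sizes}. For the third one, we claim that
\begin{equation}\label{claim}
y|\varepsilon_y|\le C\varepsilon\,\frac{\rho}{1+\rho}\qquad\mbox{in }\{\ell<1\}.
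\end{equation}
Since $rf(u)/y=B+O(\lambda)$ and $B(0)=2$, there is $\rho_0=\rho_0(p)>0$ such that $rf(u)/y\ge3/2$ for $\rho\le\rho_0$ and $\lambda$ small. For $\rho\ge\rho_0$ the claim follows from \eqref{epsder}. For $\rho\le\rho_0$, the identity $\DD\varepsilon=0$ gives
$$
y|\varepsilon_y|\le2ry^{p'-1}|\varepsilon_u|\le C\varepsilon\,\frac{ry^{p'-1}}{u}\le C\varepsilon A\le C\varepsilon\rho.
$$
This proves \eqref{claim}. Combining it with \eqref{sizes}, we get $|\partial_y\varepsilon^b|\le C\varepsilon^b(\ell/u)^{p-1}\le Cu$.

\vspace{0.2cm}
$\bullet$\, {\em Step 4. The function $m$.} By \eqref{sizes}, there is $\kappa_0=\kappa_0(p,q)$ such that $\kappa\ge\kappa_0$ implies $\ell<1$. We set
$$
m=\theta(\kappa/\kappa_0)\,u^p+\big(1-\theta(\kappa/\kappa_0)\big)\varepsilon^b.
$$
Where $\kappa>2\kappa_0$ we have $m=\varepsilon^b$. There $(ii)$ holds by Step 3, and the left-hand side of $(iii)$ vanishes by \eqref{exact}.

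Where $\kappa\le2\kappa_0$, the definition of $\kappa$ gives $u\le C$ and $y\le Cu^{p-1}$. Since $q\ge p$, it follows that
$$
T\le Cu^p,\qquad f(u)+T/\omega\le Cu^{p-1},\qquad|\kappa_u|\le C/u,\qquad|\kappa_y|\le Cu^{1-p}.
$$
Moreover $m\approx u^p$ in this set, because $\ell\approx1$ where $\kappa_0\le\kappa\le2\kappa_0$. These bounds and Step 3 give $(ii)$. By $(i)$ and $(ii)$, every term on the left-hand side of $(iii)$ is then at most $Cu^p\le C\min\{m,1\}$.
\end{proof}

\section{Reduction to a Beltrami system}\label{sec4}

Let $u$ be a weak solution of \eqref{P} with $\lambda\in(0,\lambda_0]$. By Proposition \ref{corrector}$(i)$, the map $(t,\xi)\mapsto\sgn(t)\,\omega(|t|,|\xi|)\,\xi$, extended by zero where $t=0$ or $\xi=0$, is locally Lipschitz on $\R\times\R^2$. By Proposition \ref{corrector}$(ii)$, $m$ has a locally Lipschitz extension to the closed quadrant, which vanishes for $u=0$. Hence
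$$
\Phi=\Theta+\sgn(u)\,\omega(|u|,|X|)\,X,\qquad h=\Phi_1-i\Phi_2,\qquad w=m(|u|,|X|)
$$
belong to $W^{1,2}(\Omega)\cap C(\overline\Omega)$. We write $z=x_1+ix_2$ and orient $\partial\Omega$ counterclockwise.

\begin{lemma}\label{system}
There are $k\in(0,1)$ and $C_0>0$, depending only on $p$ and $q$, such that a.e.\ in $\Omega$
\begin{equation}\label{belt}
|h_{\bar z}|\le k|h_z|+C_0\min\{w,1\},\qquad|\nabla w|\le C_0\big(|h_z|+w\big).
\end{equation}
Moreover, $h|_{\partial\Omega}$ is of class $C^1$, and
\begin{equation}\label{bc}
w=0,\qquad dh=\frac{|\nabla u|^p}{p'}\,d\bar z\qquad\mbox{along }\partial\Omega.
\end{equation}
\end{lemma}

\begin{proof}
On $\partial\Omega$ we have $u=0$, so $w=0$ and $\Phi=\Theta$. As $\nabla u$ is normal to $\partial\Omega$, Lemma \ref{stress}$(iii)$ gives \eqref{bc}.

By Lemma \ref{stress}$(ii)$, a.e.\ in $\{X=0\}$ we have $u=0$, hence $D\Theta=0$, $\Phi=\Theta$ and $w=0$. So $D\Phi=0$ and $\nabla w=0$ a.e.\ in this set. The set $\{u=0,\ X\ne0\}$ is negligible, and $D\Phi$, $w$ do not change if $u$ is replaced by $-u$. It is therefore enough to prove \eqref{belt} in the open set $\{u>0,\ X\neq0\}$.

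There, we put $y=|X|$, so that $\nabla u=y^{p'-1}\mathbf n$, and we define $M$ by
$$
DX=M+\Big(\frac T\omega-f(u)\Big)\mathbf n\otimes\mathbf n-\frac T\omega\,\mathbf t\otimes\mathbf t.
$$
By Lemma \ref{stress}$(i)$ we have $\tr M=0$ and $M_{\mathbf{nt}}=(p-1)M_{\mathbf{tn}}$. Thus, with the Euclidean norm on matrices,
\begin{equation}\label{detM}
-\det M=M_{\mathbf{nn}}^2+(p-1)M_{\mathbf{tn}}^2\ge\frac{p-1}2|M|^2.
\end{equation}
Let $\sigma=y\omega_y/\omega\in[-\frac12,\frac12]$ and $\mathcal M=\omega(I+\sigma\,\mathbf n\otimes\mathbf n)M$. The chain rule gives
\begin{align*}
D\Phi&=TI+(\omega_u-1)\,y^{p'}\,\mathbf n\otimes\mathbf n+\omega(I+\sigma\,\mathbf n\otimes\mathbf n)DX\\
&=\mathcal M+\big(T-y^{p'}+\DD(y\omega)\big)\,\mathbf n\otimes\mathbf n,\\
\nabla w&=m_y\,M^{\mathsf T}\mathbf n+(\DD m)\,\mathbf n.
\end{align*}
By \eqref{detM} we have $-\det\mathcal M\ge\frac{p-1}9|\mathcal M|^2$. Writing $\overline{\mathcal M\zeta}=c_1\zeta+c_2\bar\zeta$ for $\zeta\in\CC$, we have $-\det\mathcal M=|c_1|^2-|c_2|^2$ and $|\mathcal M|^2=2(|c_1|^2+|c_2|^2)$. Hence $|c_2|\le k|c_1|$ for some $k=k(p)<1$. By Proposition \ref{corrector}$(iii)$,
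$$
|h_z-c_1|+|h_{\bar z}-c_2|\le C\min\{w,1\},
$$
and the first inequality in \eqref{belt} follows. The second one follows from $|\DD m|\le Cw$ and
\[
|m_y||M|\le Cu|M|\le C|\mathcal M|\le C|c_1|.\qedhere
\]
\end{proof}

\section{Small parameters: nonexistence}\label{sec5}

We first recall some classical facts on the Beltrami equation, for which we refer to \cite{AIM}. Let $\nu$ be measurable on $\CC$ with $|\nu|\le k<1$, and put $K=\frac{1+k}{1-k}$ and $L_\nu=\partial_{\bar z}-\nu\partial_z$.
\begin{itemize}
\item[$(Q_1)$] There is a $K$-quasiconformal homeomorphism $\chi$ of $\CC$ with $L_\nu\chi=0$ which fixes $0$ and $1$. The $K$-quasiconformal homeomorphisms fixing $0$ and $1$ form a compact family for locally uniform convergence, and this family is bounded in $W^{1,2}_{\rm loc}$.
\item[$(Q_2)$] A domain of the Riemann sphere which is conformally a disc admits a $K$-quasiconformal map $\psi$ onto the unit disc with $L_\nu\psi=0$, sending a given point to $0$. On any open subset, the $W^{1,2}_{\rm loc}$ solutions of $L_\nu\phi=0$ are the holomorphic functions of $\psi$.
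\item[$(Q_3)$] A $K$-quasiconformal map $\psi$ of the unit disc onto itself with $\psi(0)=0$ satisfies $|\psi(\zeta)|\le16|\zeta|^{1/K}$ (Mori's theorem).
\item[$(Q_4)$] There is $r=r(k)>2$ such that $I-\nu\mathcal B$ is invertible on $L^r(\CC)$ and on $L^{r'}(\CC)$ by a Neumann series, with bounds depending only on $k$. Here $\mathcal B$ is the Beurling transform. Moreover, solutions of $L_\nu\phi=0$ are in $W^{1,r}_{\rm loc}$, with interior estimates in terms of $k$ and $\sup|\phi|$.
\end{itemize}

The first lemma exploits the sign in the boundary condition \eqref{bc}.

\begin{lemma}\label{rigid}
Let $k\in(0,1)$, $0\le g\in L^2(\Omega)$ and $h\in W^{1,2}(\Omega;\CC)\cap C(\overline\Omega)$ satisfy $|h_{\bar z}|\le k|h_z|+g$ a.e. Assume that $h|_{\partial\Omega}$ is $C^1$ and that $dh=\varpi\,d\bar z$ along $\partial\Omega$, with $\varpi\ge0$. Then,
$$
\int_{\partial\Omega}\varpi\,d\mathcal H^1+\|Dh\|_2\le C(k,\Omega)\|g\|_2.
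$$
\end{lemma}

\begin{proof}
Let $\tau\in\CC$ be the unit tangent of $\partial\Omega$, let $z_0\in\Omega$, and let $\chi$ be any member of the compact family in $(Q_1)$. Since $\partial\Omega$ is a single Jordan curve, both $\tau$ and $\chi-\chi(z_0)$ have winding number $1$ along it. So $\tau=(\chi-\chi(z_0))e^{\vartheta}$ for a continuous $\vartheta:\partial\Omega\to\CC$.

By the Walsh--Lebesgue theorem \cite[Chapter II]{Ga}, the imaginary parts of polynomials are uniformly dense in the real continuous functions on the Jordan curve $\chi(\partial\Omega)$. We choose a polynomial $P$ with $|\im(P\circ\chi-\vartheta)|<1$ on $\partial\Omega$. Then a large positive multiple $H$ of the entire function $(\zeta-\chi(z_0))e^{P(\zeta)}$ satisfies
\begin{equation}\label{positive}
\re\big(\bar\tau\,H\circ\chi\big)>1\qquad\mbox{on }\partial\Omega.
\end{equation}
For fixed $H$ this condition is open in $\chi$. By compactness, finitely many functions $H$ serve the whole family. With this choice, $\|D(H\circ\chi)\|_{L^2(\Omega)}\le C(k,\Omega)$.

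Now we write $h_{\bar z}=\nu h_z+e$ with $|\nu|\le k$ and $|e|\le g$, and we extend $\nu$ by zero. Let $\chi$ be given by $(Q_1)$ and let $\xi=H\circ\chi$, so that $L_\nu\xi=0$. Stokes' formula, justified by approximating $\xi$ in $W^{1,2}(\Omega)$ with smooth functions, gives
$$
\int_{\partial\Omega}\xi\bar\tau\,\varpi\,d\mathcal H^1=\int_{\partial\Omega}\xi\,dh=\int_\Omega d\xi\wedge dh=\int_\Omega\xi_z\,e\,dz\wedge d\bar z.
$$
Taking real parts and using \eqref{positive}, we get $\int_{\partial\Omega}\varpi\,d\mathcal H^1\le C(k,\Omega)\|g\|_2$. Finally, for any $z_1\in\partial\Omega$,
$$
\int_\Omega\big(|h_z|^2-|h_{\bar z}|^2\big)dx=\int_{\partial\Omega}\re\big(h-h(z_1)\big)\,d\im h\le\Big(\int_{\partial\Omega}\varpi\,d\mathcal H^1\Big)^2.
$$
Together with $|h_{\bar z}|\le k|h_z|+g$, this gives the bound on $Dh$.
\end{proof}

The constant in Lemma \ref{rigid} depends on the shape of $\Omega$. To obtain a universal threshold, we will apply the lemma with $g=0$, after removing the error in \eqref{belt}. The inradius enters through the next result, in which no boundary condition is imposed.

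\begin{lemma}\label{thin}
Let $\nu$, $g$ be measurable in $\Omega$, with $|\nu|\le k<1$ and $|g|\le1$, and let $r=r(k)$ be as in $(Q_4)$. Then, there exists $\phi\in W^{1,r}(\Omega;\CC)$ such that
$$
L_\nu\phi=g\ \mbox{ in }\Omega,\qquad\|\phi\|_\infty\le C_1(k)\,R_\Omega,\qquad\|\phi\|_{W^{1,r}(\Omega)}\le C_2(k,\Omega).
$$
\end{lemma}

\begin{proof}
By scaling we may assume $R_\Omega=1$. We extend $\nu$ and $g$ by zero. In this proof $C$ and $c_0$ depend only on $k$. Let $Q$ be one of the finitely many closed squares of the unit grid which meet $\Omega$, and let $z_Q$ be its center.

\vspace{0.2cm}
$\bullet$\, {\em Step 1. A solution with source in $Q$.} Let $\phi_Q$ be the Cauchy transform of $(I-\nu\mathcal B)^{-1}(g\mathbf 1_Q)$, so that $L_\nu\phi_Q=g\mathbf 1_Q$ in $\CC$. The kernel $1/z$ belongs to $L^{r'}(\CC)+L^r(\CC)$. Hence $(Q_4)$ gives $\|\phi_Q\|_\infty+\|D\phi_Q\|_r\le C$.

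\vspace{0.2cm}
$\bullet$\, {\em Step 2. A coordinate at infinity which is bounded in $\Omega$.} Since $R_\Omega=1$, the disc $B_2(z_Q)$ meets $\CC\setminus\overline\Omega$, and this open set is connected and unbounded. So there is a simple polygonal arc $\Gamma_Q\subset\overline{B_3(z_Q)}\setminus\overline\Omega$ whose endpoints $z_1$, $z_2$ satisfy $|z_1-z_2|\ge1$. We fix it independently of $\nu$ and $g$.

Let $\zeta_Q$ be a conformal map of $(\CC\cup\{\infty\})\setminus\Gamma_Q$ onto the unit disc with $\zeta_Q(\infty)=0$. The Schwarz lemma gives $|\zeta_Q(z)|\le3/|z-z_Q|$. On the other hand, $1/(\zeta_Q^{-1}-z_1)$ is univalent in the disc, vanishes at $0$ and omits the value $1/(z_2-z_1)$. By Koebe's one-quarter and growth theorems,
$$
\frac1{|z-z_1|}\le\frac{4|\zeta_Q(z)|}{(1-|\zeta_Q(z)|)^2},
$$
so that $|\zeta_Q|\ge1/20$ in $Q\setminus\Gamma_Q$.

Let $\psi_Q$ be the map given by $(Q_2)$ on the same domain, with $\psi_Q(\infty)=0$. Applying $(Q_3)$ to $\psi_Q\circ\zeta_Q^{-1}$ and to its inverse, we obtain
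\begin{equation}\label{psi}
|\psi_Q|\ge c_0>0\ \mbox{ in }Q\setminus\Gamma_Q,\qquad|\psi_Q(z)|\le C(1+|z-z_Q|)^{-1/K}\ \mbox{ in }\CC\setminus\Gamma_Q.
\end{equation}

\vspace{0.2cm}
$\bullet$\, {\em Step 3. Summation.} In the set $\{0<|\psi_Q|<c_0\}$ we have $L_\nu\phi_Q=0$. Thus $\phi_Q=H_Q\circ\psi_Q$ there, where $H_Q$ is holomorphic and bounded by $C$ in a punctured disc of radius $c_0$, and so extends across $0$. We fix an integer $j=j(k)>2K$ and let $P_Q$ be the Taylor polynomial of $H_Q$ of degree $j-1$. By Cauchy's estimates its coefficients are bounded by $C$, and
$$
|\phi_Q-P_Q\circ\psi_Q|\le C|\psi_Q|^j
$$
where $|\psi_Q|\le c_0/2$. The same inequality holds in the rest of $\CC\setminus\Gamma_Q$, because the left-hand side is bounded by $C$. We set
$$
\phi=\sum_Q\big(\phi_Q-P_Q\circ\psi_Q\big)\qquad\mbox{in }\Omega.
$$
Then $L_\nu\phi=g$, and \eqref{psi} gives $|\phi(z)|\le C\sum_Q(1+|z-z_Q|)^{-j/K}\le C$. Each $\psi_Q$ is bounded by $1$ and solves $L_\nu\psi_Q=0$ in a fixed neighborhood of $\overline\Omega$. Hence the $W^{1,r}$ bound follows from $(Q_4)$ and Step 1.
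\end{proof}

We can now remove the lower order term.

\begin{lemma}\label{absorb}
Given $k\in(0,1)$ and $C_0>0$, there exists $\delta=\delta(k,C_0)>0$ with the following property. Let $R_\Omega\le\delta$, and let $h$ and $w\ge0$ in $W^{1,2}(\Omega)\cap C(\overline\Omega)$ satisfy \eqref{belt}. Assume that $w=0$ on $\partial\Omega$ and that $h$ satisfies the boundary hypotheses of Lemma \ref{rigid}. Then, $w\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{belt} there are measurable complex functions, with $|\nu|\le k$ and $|\alpha_i|$, $|e_i|\le C_0$, such that
\begin{equation}\label{linear}
h_{\bar z}=\nu h_z+e_0w,\qquad w_z=\alpha_1h_z+e_1w,\qquad w_{\bar z}=\alpha_2h_z+e_2w.
\end{equation}
For a complex function $\phi$, let
$$
\nu_\phi=\frac{\nu-\alpha_2\phi}{1-\alpha_1\phi},\qquad g_\phi=e_0+(\nu_\phi e_1-e_2)\phi.
$$
Put $k'=(1+k)/2$ and $r=r(k')$. We fix $\eta_1=\eta_1(k,C_0)>0$ so small that $|\phi|\le\eta_1$ implies $|\alpha_1\phi|\le1/2$, $|\nu_\phi|\le k'$ and $|g_\phi|\le2C_0$.

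If $\phi\in W^{1,r}(\Omega)$ and $|\phi|\le\eta_1$, the function $\tilde h=h-\phi w$ is in $W^{1,2}(\Omega)\cap C(\overline\Omega)$ and coincides with $h$ on $\partial\Omega$. By \eqref{linear},
\begin{equation}\label{tilde}
\tilde h_z=(1-\alpha_1\phi)h_z-(\phi_z+e_1\phi)w,\qquad
\tilde h_{\bar z}=(\nu-\alpha_2\phi)h_z-(\phi_{\bar z}+e_2\phi-e_0)w,
\end{equation}
and therefore
\begin{equation}\label{key}
L_{\nu_\phi}\tilde h=\big(g_\phi-L_{\nu_\phi}\phi\big)\,w.
\end{equation}

We choose $\phi$ so that the right-hand side vanishes. Let $\delta=\eta_1/(2C_0C_1(k'))$ and
$$
\mathcal K=\big\{\phi\in W^{1,r}(\Omega;\CC):\ \|\phi\|_\infty\le\eta_1,\ \|\phi\|_{W^{1,r}(\Omega)}\le2C_0C_2(k',\Omega)\big\}.
$$
Since $r>2$, this is a compact convex subset of $C(\overline\Omega)$. For $\phi\in\mathcal K$, the set
$$
\mathcal F(\phi)=\big\{\tilde\phi\in\mathcal K:\ L_{\nu_\phi}\tilde\phi=g_\phi\big\}
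$$
is convex, and it is nonempty by Lemma \ref{thin}. The graph of $\mathcal F$ is closed. Indeed, along a uniformly convergent sequence in the graph, $\nu_\phi$ and $g_\phi$ converge in $L^\infty$, while $D\tilde\phi$ converges weakly in $L^r$. By the Kakutani--Fan--Glicksberg theorem \cite{Gl}, a correspondence with these properties has a fixed point $\phi\in\mathcal F(\phi)$.

For this $\phi$, identity \eqref{key} gives $|\tilde h_{\bar z}|\le k'|\tilde h_z|$. By Lemma \ref{rigid} with $g=0$, the function $\tilde h$ is constant. Then \eqref{tilde} yields $|h_z|\le2|\phi_z+e_1\phi|\,w$, and by \eqref{belt} we have $|\nabla w|\le Ww$ for some $W\in L^r(\Omega)$.

Consequently, for $t>0$ the functions $\log(1+w/t)$ vanish on $\partial\Omega$ and have gradients bounded by $W$. By Morrey's inequality they are bounded uniformly in $t$. Letting $t\to0^+$, we get $w\equiv0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
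Let $\lambda_0$ be as in Proposition \ref{corrector}, let $k$, $C_0$ be as in Lemma \ref{system}, and let $\delta=\delta(k,C_0)$ be as in Lemma \ref{absorb}. We set $c=\lambda_0\delta^\beta$, which depends only on $p$ and $q$.

Let $u$ solve \eqref{P} with $0<\lambda\le cR_\Omega^{-\beta}$. By \eqref{scaling} with $L=R_\Omega/\delta$, we may assume that $R_\Omega=\delta$ and $\lambda\le\lambda_0$. Lemmas \ref{system} and \ref{absorb} then give $m(|u|,|X|)\equiv0$. Since $m>0$ in the open quadrant, $u\nabla u$ vanishes identically. So $u^2$ is constant, and the boundary condition gives $u\equiv0$.

If $q=p$, then $\beta=p$, and $\lambda_1(\Omega)\le\lambda_1(B_1)R_\Omega^{-p}$ by domain monotonicity. The last assertion follows with $c_p=c/\lambda_1(B_1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Clearly $(ii)$ implies $(i)$. We observe that $p^\ast-p'-p=(p-b)/a$ has the sign of $p^2-2$. Thus $(iii)$ fails exactly when \eqref{H} holds, and Theorem \ref{T1} shows that $(i)$ implies $(iii)$.

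Finally, assume $(iii)$. If $q>p$, then $q>\max\{p,p^\ast-p'\}$, and \cite[Theorem 3.3]{GA2} gives a nontrivial solution for every $\lambda>0$. If $q=p$, then $p^2\le2=N$, and \cite{E,GA1,GV} give one for every $\lambda\in(0,\lambda_1)$. In both cases $(ii)$ holds.
\end{proof}

\section{Arbitrary parameters: a priori bounds}\label{sec6}

When $\lambda$ is large we can no longer remove the error in the first inequality of \eqref{belt}. However, it is bounded independently of the solution, and this suffices for the last theorem.

\begin{proof}[\bf Proof of Theorem \ref{T3}]
By \eqref{scaling} with $L=(\lambda_0/\Lambda)^{1/\beta}$, it is enough to consider $\Lambda=\lambda_0$. Let $u$ be a nontrivial solution. By Lemma \ref{system}, we can apply Lemma \ref{rigid} with $g\equiv C_0$ and $\varpi=|\nabla u|^p/p'$. This gives
$$
\int_{\partial\Omega}|\nabla u|^p\,d\mathcal H^1\le C(p,q,\Omega).
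$$
By Lemma \ref{stress}$(iv)$, we deduce that $\lambda\int_\Omega|u|^q\,dx\le C(p,q,\Omega)$. Since $\lambda>cR_\Omega^{-\beta}$ by Theorem \ref{T1}, the proof is complete.
\end{proof}

\end{document}
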